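# Counting Back from the Exit: A Short Proof for Contests with Stochastic Progress

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Liu (2023), which concerns a two-agent contest with a safe action, a risky move, and the option to quit. The theorem says that the contest has exactly one well-behaved Markov perfect equilibrium. In it the follower gambles until he quits, and the leader gambles never, only near the follower's exit, or always, according to the return of the risky move. We measure the state from the follower's exit point. The leader's Bellman equation then becomes one initial value problem, which determines both agents' actions before the exit points are known. One inequality shows that the exit points are equal and unique. A single argument covers all returns.

## 1 Introduction

This paper revisits the "Hail Mary" contest of Liu (2023). Two agents pay a flow cost to stay in a race, and whoever is ahead wins at a Poisson rate. At each moment an agent may advance safely, gamble, or leave for good.

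Liu's main result describes the unique *well-behaved* Markov perfect equilibrium (MPE), meaning the unique MPE that solves the Bellman equations. The follower gambles, however poor the gamble, until he is far enough behind to quit. The leader plays safe if the gamble has a low return and gambles if it has a high return. With a medium return, he gambles only when the follower is about to quit.

The original proof treats three candidate equilibria separately, each with its own value functions and incentive checks. It then uses four lemmas to restrict the shape of an arbitrary well-behaved equilibrium, and ends with a fixed-point argument for best responses.

Our proof rests on two observations. First, the leader's *shortfall* from a sure win is zero at the follower's exit point and satisfies a homogeneous equation. It is therefore a multiple of one fixed function, and the multiple does not affect behavior. Second, once actions are known, the two exit points solve $F(\ell_1,\ell_2)=F(\ell_2,\ell_1)=\phi$ for a function whose partial derivatives satisfy $F_1>F_2>0$. This gives existence, symmetry and uniqueness together. The three types of equilibria differ only in how two numbers compare. We need no constants of integration and no derivatives of value functions beyond the second.

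**Related Literature.** The model and the theorem are due to Liu (2023), whose proof is the only earlier one we know. We use none of that paper's results, but three of its ideas reappear here. One is that the leader can freeze the state if the follower plays safe. Another is the formula for the distance between the leader's switching point and the follower's exit. The third is that uniqueness should follow from best responses having slope in $(-1,0)$. Liu states this bound for low returns without displaying the calculation, and treats positive returns by analogy. Our inequality $F_1>F_2>0$ is that bound, with a one-line proof for every return.

Anderson and Cabral (2007) study the choice of variance in a race without exit. Cao (2014) treats equilibria of a continuous-time race as solutions of a boundary value problem. De Angelis, Ferrari and Moriarty (2018) use fundamental solutions and convexity to reduce a stopping game with an uncontrolled diffusion to two equations in two thresholds, and our matching step is in the same spirit. The Riccati substitution and the verification argument are classical.

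Section 2 sets up the contest. Section 3 states the theorem and the lemmas behind it, and Section 4 concludes. The proofs are in Appendix A.

## 2 Model

Agents $i\in\{1,2\}$ compete for a prize $P$ and discount at rate $r$. While he stays in, agent $i$ pays a flow cost $c$ and chooses the safe action $a_i=0$ or the risky move $a_i=1$. His progress follows
$$dk_i=(1+a_i\pi)\,dt+a_i\sigma\,dB_i,$$
where $\sigma>0$ and $B_1,B_2$ are independent Brownian motions. His lead over his rival $j$ is $\Delta k=k_i-k_j$. He wins at rate $\lambda$ while $\Delta k\ge0$, and a win ends the contest. An agent who drops out gets zero from then on, and his rival is left with a sure win, worth $(\lambda P-c)/(r+\lambda)$.

A Markov strategy consists of a threshold $\hat k_i$, such that the agent drops out when $\Delta k\le-\hat k_i$, and a measurable action rule $s_i$ that depends on the lead. Thresholds are positive and finite, as Liu's Bellman equations and boundary conditions presuppose. A Markov profile is an MPE if, from every state, neither agent gains by switching to any adapted action process and stopping time.

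Put
$$\phi=\frac{\lambda P}{c},\qquad \eta=\frac{\sqrt{r+\lambda}}{\sigma},\qquad \theta=\frac{2\pi}{\sigma\sqrt{r+\lambda}},$$
and assume, with Liu, that $\phi>1$. We measure time in units of $1/(r+\lambda)$ and payoffs in units of $c/(r+\lambda)$. We write the lead as $x=\eta\Delta k$ and the thresholds as $\ell_i=\eta\hat k_i$, and regard $s_i$ as a function of $x$. Agent $i$'s lead then follows
$$dX=\tfrac{\theta}{2}(a_i-a_j)\,dt+\sqrt{a_i+a_j}\,dB. \tag{1}$$
Let $T$ be the first time someone drops out. After averaging over the time of success, agent $i$'s payoff is
$$\mathbb E\Big[\int_0^T e^{-t}h(X_t)\,dt+e^{-T}(\phi-1)\mathbf 1\{j\text{ drops out first}\}\Big],\qquad h(x)=\phi\,\mathbf 1\{x\ge0\}-1. \tag{2}$$
Quitting yields zero and $h\le\phi-1$. So in any MPE, agent $i$'s payoff function $v_i$ satisfies
$$0\le v_i\le\phi-1. \tag{3}$$

**Definition 1 (Well-behaved MPE).** An MPE is *well-behaved* if each $v_i$ is $C^1$ on $[-\ell_i,\ell_j]$ with absolutely continuous derivative, and satisfies almost everywhere
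$$2(v_i-h)=s_j(-x)\,(v_i''-\theta v_i')+\max_{a\in\{0,1\}}a\,(v_i''+\theta v_i'), \tag{4}$$
with $s_i(x)$ attaining the maximum, together with
$$v_i(-\ell_i)=v_i'(-\ell_i)=0,\qquad v_i(\ell_j)=\phi-1. \tag{5}$$

These are equations (A.1)–(A.4) of Liu (2023) in our units, with the regularity that is implicit there written out.

## 3 Three Types of Equilibria from One Equation

**Definition 2 (Low/medium/high return).** Let
$$m=\phi+\sqrt{\phi^2+8},\qquad f(\phi)=\frac{\sqrt{2\phi m-8}}{m}.$$
The return is *low* if $\theta\le0$, *medium* if $0<\theta<f(\phi)$, and *high* if $\theta\ge f(\phi)$.

This is Liu's classification. The next two statements contain Propositions 1–3 and 1′–3′ of that paper.

**Proposition 1 (Existence).** *In each case there is exactly one choice of thresholds for which the following symmetric profile is an MPE. Each agent drops out if and only if $\Delta k\le-k^*$, where $k^*>0$. Otherwise he takes the risky move*

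1. *if and only if $\Delta k\le0$, when the return is low;*
2. *if and only if $\Delta k\le0$ or $\Delta k\ge k^{**}$, where $0<k^{**}<k^*$, when the return is medium;*
3. *always, when the return is high.*

**Proposition 1′ (Uniqueness).** *This MPE is well-behaved. Every well-behaved MPE, whether or not it is assumed symmetric, has the same stopping thresholds and, almost everywhere on the continuation region, the same action rules.*

In the first two cases Liu writes $\Delta k<0$ in place of $\Delta k\le0$. If both agents play safe at an exact tie, however, (1) also has a solution that stays at the tie forever. Our choice at this single point removes the ambiguity. One may instead keep Liu's rule and admit only paths that spend zero time at the tie. The action at zero is then immaterial, and the proof is unchanged.

### 3.1 Play on One Side of the Tie

Consider the states in which $i$ leads and $j$ follows. Let $z\in[0,\ell_j]$ be the follower's distance from his exit point, and define
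$$u(z)=\phi-1-v_i(\ell_j-z),\qquad w(z)=1+v_j(z-\ell_j).$$
Thus $u$ is the leader's shortfall from a sure win. Let $p(z)=s_i(\ell_j-z)$ be the leader's action and $q(z)=s_j(z-\ell_j)$ the follower's. On this side of the tie, (4) and (5) read
$$2u=q\,(u''+\theta u')+\min_{a\in\{0,1\}}a\,(u''-\theta u'),\qquad u(0)=0, \tag{6}$$
$$2w=p\,(w''-\theta w')+\max_{a\in\{0,1\}}a\,(w''+\theta w'),\qquad w(0)=1,\quad w'(0)=0, \tag{7}$$
with $p$ attaining the minimum and $q$ the maximum. Solutions are understood to have the regularity in Definition 1. The prize and both thresholds have disappeared from the equations.

When $q=1$, equation (6) says $2u=\min\{u''+\theta u',\,2u''\}$. Solving for $u''$ leads us to define $U$ on $[0,\infty)$ by
$$U''=\max\{U,\;2U-\theta U'\},\qquad U(0)=0,\quad U'(0)=1. \tag{8}$$
The right side is Lipschitz, so $U$ exists and is unique. Put
$$R=\frac{U}{U'},\qquad d=\begin{cases}0,&\theta\le0,\\ \operatorname{artanh}\theta,&0<\theta<1,\\ \infty,&\theta\ge1.\end{cases}$$
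Finally, let $W$ be the $C^1$ solution of the linear problem
$$W''=W\ \text{ on }(0,d),\qquad W''+\theta W'=2W\ \text{ on }(d,\infty),\qquad W(0)=1,\quad W'(0)=0. \tag{9}$$

**Lemma 1.** *For $z<d$ we have $R=\tanh z$ and $W=\cosh z$. For all $z>0$ with $z\ne d$:*

1. *$U$ and $U'$ are positive, $0<R'\le1$, and $U''-\theta U'$ has the sign of $z-d$;*
2. *$W'$, $W''$ and $W''+\theta W'$ are positive.*

**Lemma 2.** *For any $\ell>0$, the solutions of (6)–(7) on $[0,\ell]$ with $u\ge0$ and $u(\ell)>0$ are exactly*
$$u=\alpha U\ \text{ for some }\alpha>0,\qquad w=W,\qquad q=1\ \text{a.e.},\qquad p=\mathbf 1\{z<d\}\ \text{a.e.}$$

In words, the follower always gambles, and the leader gambles when the follower is within distance $d$ of quitting. The constant $\alpha$ measures how much the leader has at stake. It multiplies the gain and the loss from gambling equally, so it does not affect his choice.

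### 3.2 Matching the Two Sides

Applied on both sides of the tie, Lemma 2 gives
$$v_i(x)=\begin{cases}W(\ell_i+x)-1,&-\ell_i\le x\le0,\\ \phi-1-\alpha_iU(\ell_j-x),&0<x\le\ell_j.\end{cases} \tag{10}$$
The slopes match at zero if and only if $\alpha_i=W'(\ell_i)/U'(\ell_j)$. Given this, the values match if and only if
$$F(\ell_i,\ell_j)=\phi,\qquad\text{where}\quad F(y,z)=W(y)+W'(y)R(z). \tag{11}$$

**Lemma 3.** *The system $F(\ell_1,\ell_2)=F(\ell_2,\ell_1)=\phi$ has exactly one positive solution, and it has the form $\ell_1=\ell_2=\ell^*$. Moreover, $d=0$ if the return is low, $0<d<\ell^*$ if it is medium, and $d\ge\ell^*$ if it is high.*

The reason is that $F$ responds more strongly to an agent's own threshold than to his rival's, so unequal thresholds cannot give both agents the same value of $F$. The thresholds in Proposition 1 are
$$k^*=\ell^*/\eta,\qquad k^{**}=(\ell^*-d)/\eta. \tag{12}$$

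### 3.3 From the Bellman Equations to Equilibrium

The last lemma is a standard verification argument. Its second part is needed only because Proposition 1 asserts uniqueness of the thresholds without assuming that the MPE is well-behaved.

**Lemma 4.** *Consider a profile in which each $s_i$ has finitely many jumps and equals $1$ on $(-\ell_i,0]$.*

1. *If (4)–(5) hold for nonnegative, $C^1$, piecewise $C^2$ functions $v_1,v_2$, with each $s_i$ attaining the maximum, then the profile is an MPE with these payoffs.*
2. *If the profile is an MPE, then it is well-behaved.*

## 4 Conclusion

Measured from the follower's exit point, equilibrium play depends on $\theta$ alone. The prize enters only through the equation $F(\ell^*,\ell^*)=\phi$, and the three types of equilibria correspond to the three positions of $d$ relative to $0$ and $\ell^*$. The same equation shows that $k^*$ increases strictly and without bound in $P/c$, for every return. We have not considered Liu's application to prize design, or the question left open there of whether every MPE is well-behaved.

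## References

Anderson, A. and L. M. B. Cabral (2007). Go for broke or play it safe? Dynamic competition with choice of variance. *RAND Journal of Economics* 38, 593–609.

Cao, D. (2014). Racing under uncertainty: Boundary value problem approach. *Journal of Economic Theory* 151, 508–527.

De Angelis, T., G. Ferrari and J. Moriarty (2018). Nash equilibria of threshold type for two-player nonzero-sum games of stopping. *Annals of Applied Probability* 28, 112–147.

Karatzas, I. and S. E. Shreve (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Liu, C. (2023). Hail Mary pass: Contests with stochastic progress. arXiv:2305.07218.

Revuz, D. and M. Yor (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

## Appendix A: Proofs

**Proof of Lemma 1.** Since $U''\ge U$, the initial conditions give $U'\ge1$ and $U>0$ for $z>0$. By (8),
$$R'=1-R\max\{R,\;2R-\theta\},\qquad R(0)=0.$$
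As $R\ge0$, we have $R'\le1$. A nonconstant solution of a locally Lipschitz autonomous scalar equation has no critical point, and $R'(0)=1$, so $R'>0$ everywhere. While $R\le\theta$ the equation is $R'=1-R^2$, so $R=\tanh z$. Hence $R<\theta$ on $(0,d)$ and $R>\theta$ on $(d,\infty)$. Part 1 follows from
$$U''-\theta U'=U'\max\{R-\theta,\;2(R-\theta)\}.$$

For $z<d$ we have $W=\cosh z$. If $d<\infty$, then beyond $d$ the function $W$ is a combination of $e^{\xi_-z}$ and $e^{\xi_+z}$, where $\xi_-<0<\xi_+$ are the roots of $\xi^2+\theta\xi-2$. This polynomial is negative at $W'(d)/W(d)=\max\{\theta,0\}$, because $\theta<1$. So that ratio lies strictly between the roots, and both coefficients of the combination are positive. Thus $W>0$ and $W''>0$ on both sides of $d$, and $W'(0)=0$ gives $W'>0$. Finally, $W''+\theta W'$ is positive on $(0,d)$, which is nonempty only if $\theta>0$, and it equals $2W$ beyond $d$. ∎

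**Proof of Lemma 2.** Take a solution with $u\ge0$ and $u(\ell)>0$. Where $q=0$, equation (6) gives $u\le0$. So almost everywhere on $\{u>0\}$ we have $q=1$, and $u$ satisfies the differential equation in (8).

Let $z_0<\ell$ be the last zero of $u$, and put $\alpha=u'(z_0)\ge0$. That equation is Lipschitz, autonomous and positively homogeneous, so $u(z)=\alpha U(z-z_0)$ on $[z_0,\ell]$. Since $u(\ell)>0$, we have $\alpha>0$. If $z_0>0$, then $u$ would be negative just to the left of $z_0$. Hence $z_0=0$, so $u=\alpha U$ and $q=1$ a.e. By part 1 of Lemma 1, $p=\mathbf 1\{z<d\}$ a.e. With these actions (7) is (9), so $w=W$.

Conversely, the listed functions satisfy (6)–(7) by (8) and (9). The signs in Lemma 1 show that $p$ attains the minimum and $q$ the maximum. ∎

**Proof of Lemma 3.** The function $F$ is continuous. For $y,z>0$ with $y\ne d$, Lemma 1 gives
$$F_1=W'(y)+W''(y)R(z)\;>\;W'(y)\;\ge\;W'(y)R'(z)=F_2\;>\;0.$$
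If $y>z$, then $F$ increases strictly along the segment from $(z,y)$ to $(y,z)$. So any solution has $\ell_1=\ell_2$. On the diagonal, $F$ increases strictly from $F(0,0)=1$. It is unbounded there, because $F(\ell,\ell)\ge W(\ell)$ and $W$ is convex and strictly increasing. Hence it equals $\phi$ at exactly one point $\ell^*>0$.

For the classification, note that $m>4$ and $m^2=2\phi m+8$, so $f(\phi)^2=1-16/m^2\in(0,1)$. The cases $\theta\le0$ and $\theta\ge1$ are immediate from the definition of $d$. If $0<\theta<1$, put $C=\cosh d=(1-\theta^2)^{-1/2}$. Then $F(d,d)=\cosh d+\sinh d\tanh d=2C-1/C$, and
$$d<\ell^*\iff 2C-1/C<\phi\iff C<m/4\iff\theta<f(\phi).\qquad∎$$

**Proof of Lemma 4.** We use two textbook facts.

- A one-dimensional stochastic differential equation with bounded measurable coefficients and variance bounded away from zero has a weak solution that is unique in law (Karatzas and Shreve 1991, §5.5).
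- For a continuous semimartingale $X$, Itô's formula holds for $C^1$, piecewise $C^2$ functions, and the measure $d\langle X\rangle_t$ gives no mass to the times at which $X$ equals a given point (Revuz and Yor 1999, §VI.1).

Under the profile someone always gambles, so the first fact makes the state well defined. Fix $j$'s strategy. For a bounded $C^1$, piecewise $C^2$ function $v$ with bounded derivatives, put
$$g(x,a)=h-v+\tfrac12 s_j(-x)(v''-\theta v')+\tfrac12a\,(v''+\theta v').$$
For any action process $(a_t)$ of agent $i$, and any stopping time $T$ before which $X$ stays in the domain of $v$, Itô's formula gives
$$\mathbb E\Big[\int_0^Te^{-t}h(X_t)\,dt+e^{-T}v(X_T)\Big]=v(X_0)+\mathbb E\int_0^Te^{-t}g(X_t,a_t)\,dt. \tag{A.1}$$

*Part 1.* Take $v=v_i$, extended by zero to the left of $-\ell_i$. The extension is $C^1$ by (5). Outside a finite set of states, $g\le0$ for both actions: this is (4) on the continuation region, and $g=-1$ to its left. The state spends zero time in that finite set while someone gambles. If nobody gambles, then $j$ is strictly ahead, and $g=-1-v<0$.

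The terminal payoff in (2) is at most $v(X_T)$, so by (A.1) no deviation earns more than $v(X_0)$. The prescribed strategy has $g=0$ and terminal payoff $v(X_T)$, so it earns exactly $v(X_0)$. In states $x\ge\ell_j$, and after $j$ has left, staying in earns the upper bound $\phi-1$.

*Part 2.* Consider the boundary value problem
$$g(x,s_i(x))=0,\qquad v(-\ell_i)=0,\qquad v(\ell_j)=\phi-1.$$
It is linear, with piecewise constant coefficients and leading coefficient at least $1/2$. By (A.1) with $h$ replaced by zero, its homogeneous version has only the zero solution. So it has a $C^1$, piecewise $C^2$ solution $v$, and (A.1) shows that $v$ is $i$'s payoff.

If (4) fails, then $g(\cdot,a)>0$ for some action $a$ on an interval where $s_j(-x)$ is constant. By (A.1), agent $i$ gains by starting in that interval, playing $a$ until the state leaves it, and then resuming his strategy. So (4) holds.

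By (3), the right derivative $\beta=v'(-\ell_i)$ is nonnegative. Let $i$ start at $-\ell_i$, gamble until the state has moved by $\varepsilon$ in either direction, and then resume his strategy. The drift is bounded and the variance lies in $[1,2]$. So this takes expected time $O(\varepsilon^2)$, and the move is upward with probability $\frac12+O(\varepsilon)$. The deviation earns $\beta\varepsilon/2+o(\varepsilon)$, whereas quitting earns zero. Hence $\beta=0$, and (5) holds. ∎

**Proof of Propositions 1 and 1′.** Take any well-behaved MPE. We first show that $v_i(0)<\phi-1$ for both agents. Otherwise, zero is a maximum point of $v_i$ by (3), so $v_i'(0)=0$. For almost every $x\in(-\ell_i,0)$, (3) and (4) give
$$2\le2(v_i+1)\le\big(s_i(x)+s_j(-x)\big)v_i''+|\theta v_i'|.$$
So $v_i''>0$ a.e. just to the left of zero. Then $v_i>\phi-1$ there, contradicting (3).

Thus $u\ge0$ and $u(\ell_j)>0$, and Lemma 2 applies on both sides of the tie. It gives the action rules and the formula (10). Since each $v_i$ is $C^1$, equation (11) holds for both agents. By Lemma 3, $\ell_1=\ell_2=\ell^*$. Up to a null set, each agent therefore gambles exactly when $x\le0$ or $x>\ell^*-d$. By the classification in Lemma 3, this is the profile of Proposition 1 with thresholds (12).

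Conversely, take that profile. Define $v_1=v_2$ by (10), with $\ell_1=\ell_2=\ell^*$ and $\alpha_i=W'(\ell^*)/U'(\ell^*)>0$. This function is $C^1$ by (11), increases from zero by Lemma 1, and satisfies (4)–(5) by Lemma 2. By part 1 of Lemma 4, the profile is a well-behaved MPE.

Finally, any MPE of the form in Proposition 1 is well-behaved by part 2 of Lemma 4, so its thresholds are those in (12). ∎
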